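\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Slice Theorem]{A short proof of the Slice Theorem for singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Slice Theorem of Mendes and Radeschi directly from the definition of a singular Riemannian foliation. One Wronskian of Jacobi fields takes the place of equifocality, of the Homothetic Transformation Lemma, and of the linearization of vector fields.
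\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular Riemannian foliation} $\F$ decomposes a Riemannian manifold $M$ into connected submanifolds, the \emph{leaves}, in such a way that a geodesic orthogonal to one leaf is orthogonal to all the leaves it meets (Section \ref{S:preliminaries} contains the full definition).

The model example is given by the orbits of a connected group of isometries. In that setting the Slice Theorem, which goes back to Koszul \cite{Kos53}, recovers a neighbourhood of an orbit from the action of the isotropy group on a normal space. A general $\F$ comes with no group of isometries, but the normal space $V$ to a leaf at a point $p$ still carries the \emph{slice foliation} $\F^p_0$, traced on it by the nearby leaves. Mendes and Radeschi \cite[Theorem A]{MR19} showed that this is enough:

\begin{maintheorem}[Slice Theorem]
\label{MT:slice}
Let $L$ be a closed leaf of a singular Riemannian foliation $\F$ of a complete manifold $M$, let $p\in L$, and let $(V,\F^p_0)$ be the slice foliation at $p$. There exist a group $K\subset\OO(V)$ of foliated isometries of $(V,\F^p_0)$ and a principal $K$-bundle $P\to L$ with the following property. For all sufficiently small $\epsilon>0$, there is a foliated diffeomorphism from $(P\times_KV^\epsilon,P\times_K\F^p_0)$ onto the $\epsilon$-tube around $L$.
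\end{maintheorem}

We give a new proof of this theorem, with the same group $K$ as in \cite{MR19}: the group of all orthogonal maps that preserve every leaf of the disconnected slice foliation. The leaf $L$ need not be compact, and the other leaves need not be closed. Completeness is the standing assumption of \cite[Section 3]{MR19}, and it cannot be dropped.\footnote{Foliate $\R^2\setminus\{(n,1/n):n\geq1\}$ by the components of the horizontal lines, and let $L$ be the $x$-axis.}

The original proof rests on two earlier theorems. One is Molino's Homothetic Transformation Lemma \cite[Lemma 6.2]{Mol88}, which shows that a vector field tangent to the leaves stays so when it is linearized along $L$ by a limit of rescalings. The other is equifocality (\cite[Proposition 4.3]{LT10}, \cite[Theorem 2.9]{Ale10}, and \cite{AT08} for regular leaves), which is used to find a tube of constant radius. Later treatments assemble the linearized fields into a connection or a Lie groupoid \cite{AR17,AIMS22,MRS26}. They also start from Molino's lemma, and the most recent one \cite{MRS26} takes the tube from \cite{MR19}.

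Our proof uses neither theorem, nor any other result about singular Riemannian foliations. We let the flow of a vector field tangent to the leaves act on normal vectors by the inverse transpose of its differential. The constancy of one Wronskian shows that the exponential map sends the orbits of this action to curves tangent to the leaves (Lemma \ref{L:key}). This holds for normal vectors of any length, at regular and singular leaves alike. It therefore yields both the tube of constant radius and the leaf-preserving frames that make up $P$.

Several ideas come from earlier work. On the normal bundle of $L$, our lifted flows turn out to coincide with the linearized flows of \cite{Mol88,MR19}. Sliding normal geodesics along $L$, composing flows to trivialize the bundle, and projecting paths to $L$ to identify the leaves all appear in \cite{MR19}. Lytchak and Thorbergsson \cite[Section 5]{LT10}, having proved equifocality, observe that vertical Jacobi fields are symplectically orthogonal to variations through horizontal geodesics. Lemma \ref{L:key} runs this in the opposite direction, using the orthogonality to prove that a field is vertical. Nahari and Strobl \cite{NS22} study a stronger, module-theoretic notion of singular Riemannian foliation by viewing vector fields as functions on $T^*M$; our lifted flows are the Hamiltonian flows of these functions.

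Section \ref{S:preliminaries} sets up the notation and states the textbook facts that we use. Section \ref{S:slice} contains the proof.

\section{Preliminaries}
\label{S:preliminaries}

Throughout, $M$ is a connected complete Riemannian manifold.

\begin{definition}
\label{D:srf}
Let $\F$ be a partition of $M$ into connected immersed submanifolds, the leaves. A vector at $x$ is \emph{vertical} if it is tangent to the leaf through $x$, and \emph{horizontal} if it is normal to that leaf. The same words apply to smooth vector fields and curves all of whose values, respectively velocities, are of that kind. We call $\F$ a \emph{singular Riemannian foliation} if
\begin{enumerate}[a)]
\item every vertical vector extends to a vertical vector field on $M$;
\item a geodesic whose velocity is horizontal at one time is horizontal.
\end{enumerate}
A diffeomorphism is \emph{foliated} if it maps each leaf onto a leaf.
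\end{definition}

A vertical field, even one defined only on an open set, restricts to a vector field on each leaf, so its integral curves stay in leaves. Let $G$ be the group of diffeomorphisms of $M$ generated by the flows of compactly supported vertical fields. Its elements restrict to diffeomorphisms of every leaf. Given $q\in M$, choose such fields forming a basis of the vertical space at $q$, with flows $\varphi^1,\dots,\varphi^n$, and put
\begin{equation}
\label{E:chart}
g_y=\varphi^1_{y_1}\circ\dots\circ\varphi^n_{y_n},\qquad y\in\R^n.
\end{equation}
For $y$ near $0$, the map $y\mapsto g_y(q)$ parametrizes a neighbourhood of $q$ in its leaf. Since leaves are connected, $G$ is transitive on each of them.

Fix a closed leaf $L$ and a point $p\in L$. As is well known, $L$ is embedded.\footnote{Take $q=p$ in \eqref{E:chart}, a small ball $B\subset\R^n$ and a small disc $D$ normal to $L$ at $p$. In the chart $B\times D\ni(y,z)\mapsto g_y(z)$, the leaf $L$ is $B\times(L\cap D)$. The set $L\cap D$ is closed in $D$, and it is countable because $L$ is second countable. By Baire's theorem it has an isolated point. So $L$ is embedded near one point, and by transitivity of $G$ near all.} We write $\delta=d(\cdot,L)$, so that the $\epsilon$-tube around $L$ is $\{\delta<\epsilon\}$. Let $\nu L$ be the normal bundle and $V=\nu_pL$, and let $\nu^\epsilon L$ and $V^\epsilon$ consist of their vectors of length less than $\epsilon$.

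\begin{definition}
For small $\epsilon>0$, the \emph{disconnected slice foliation} $\F^p$ is the partition of $V^\epsilon$ into the preimages under $\exp_p$ of the leaves of $\F$. The path components of these preimages form the \emph{slice foliation} $\F^p_0$. If $K\subset\OO(V)$ permutes the leaves of $\F^p_0$ and $P\to L$ is a principal $K$-bundle, the leaves of $P\times_K\F^p_0$ are the images in $P\times_KV^\epsilon$ of the sets $P\times S$, where $S$ is a leaf of $\F^p_0$.
\end{definition}

It is customary to extend $\F^p$ and $\F^p_0$ to all of $V$ by homotheties. This makes no difference to Theorem \ref{MT:slice}, because an orthogonal map is foliated on $V$ exactly when it is foliated on $V^\epsilon$. For completeness, the extension is justified in Remark \ref{R:homothety}.

We use the following facts about a closed embedded submanifold $L$ of a complete manifold (see for example \cite[Chapter III]{Sak96}).
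\begin{itemize}
\item[(F1)] Every point is joined to $L$ by a shortest geodesic, which is normal to $L$.
\item[(F2)] For each $p\in L$ there is $\epsilon>0$ such that $\delta(\exp v)=|v|$ for all $v\in\nu_pL$ with $|v|<\epsilon$.
\item[(F3)] Let $v\in\nu L$, and suppose that $\delta(\exp sv)=s|v|$ for some $s>1$. Then $v$ is a regular point of $\exp:\nu L\to M$, and no other vector in $\nu L$ of length $|v|$ has the same image.
\end{itemize}
The last one says that a geodesic stops minimizing the distance from $L$ once it passes a focal point or meets another shortest geodesic.

Since $K$ need not be closed in $\OO(V)$, we also recall in what sense it is a Lie group (see \cite[Chapter III, \S4.5]{Bou89} or \cite[Section 9.6]{HN12}).
\begin{itemize}
\item[(F4)] Every subgroup $K\subset\OO(V)$ has the structure of an immersed Lie subgroup, with no restriction on the number of components, such that every smooth map to $\OO(V)$ with values in $K$ is smooth as a map to $K$.
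\end{itemize}

\section{The Slice Theorem}
\label{S:slice}

The proof has three steps. Subsection \ref{SS:flows} contains the one computation on which it rests. From this we obtain the tube in subsection \ref{SS:tube}, and the principal bundle in subsection \ref{SS:model}.

\subsection{Lifted flows}
\label{SS:flows}

Let $G$ act on tangent vectors as it acts on covectors. That is, for $g\in G$ and $v\in T_xM$, define $g\cdot v\in T_{g(x)}M$ by
\begin{equation}
\label{E:action}
\ip{g\cdot v}{dg(u)}=\ip{v}{u}\qquad\text{for all }u\in T_xM.
\end{equation}
This action is linear on fibres. It preserves horizontal vectors, because $dg$ maps vertical spaces onto vertical spaces. In particular, $G$ acts on $\nu L$.

\begin{lemma}[Lifted flows]
\label{L:key}
Let $\varphi_t$ be the flow of a compactly supported vertical field $X$, let $v\in T_xM$ be horizontal, and put $v_t=\varphi_t\cdot v$. Then:
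\begin{enumerate}[a)]
\item the length $|v_t|$ is constant;
\item the curve $t\mapsto\exp(v_t)$ is vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v_{t+t'}=\varphi_t\cdot v_{t'}$, it is enough to examine derivatives at $t=0$. Let $\dot v$ be the covariant derivative of $v_t$ at $t=0$. That of $d\varphi_t(u)$ is $\nabla_uX$, so \eqref{E:action} gives
\begin{equation}
\label{E:derivative}
\ip{\dot v}{u}=-\ip{v}{\nabla_uX}\qquad\text{for all }u\in T_xM.
\end{equation}

a) The geodesic $\gamma(s)=\exp(sv)$ is horizontal, so $\ip{X}{\gamma'}\equiv0$. Differentiating at $s=0$ gives $\ip{\nabla_vX}{v}=0$, that is, $\ip{\dot v}{v}=0$.

b) Let $J(s)=\partial_t|_{t=0}\exp(sv_t)$. This is the Jacobi field along $\gamma$ with $J(0)=X(x)$ and $J'(0)=\dot v$. We have to show that $\ip{J(1)}{w}=0$ for every horizontal vector $w$ at $\gamma(1)$.

Let $\gamma_r$ be the geodesic with $\gamma_r(1)=\gamma(1)$ and $\gamma_r'(1)=\gamma'(1)+rw$. The Jacobi field $Y=\partial_r|_{r=0}\gamma_r$ satisfies $Y(1)=0$ and $Y'(1)=w$. Each $\gamma_r$ is horizontal at time $1$, hence also at time $0$, so $\ip{X}{\gamma_r'(0)}=0$ for all $r$. Differentiating at $r=0$ and using \eqref{E:derivative}, we get
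\[
0=\ip{X}{Y'(0)}+\ip{\nabla_{Y(0)}X}{v}=\ip{J(0)}{Y'(0)}-\ip{J'(0)}{Y(0)}.
\]
The Wronskian $\ip{J}{Y'}-\ip{J'}{Y}$ of two Jacobi fields is constant. Its value at $s=1$ is $\ip{J(1)}{w}$, which therefore vanishes.
\end{proof}

\subsection{The tube around a closed leaf}
\label{SS:tube}

The next lemma is the classical equidistance of leaves, with its usual proof.

\begin{lemma}[Equidistance]
\label{L:distance}
The function $\delta$ is constant along every vertical curve $c$. In particular, every tube around $L$ is a union of leaves.
\end{lemma}

\begin{proof}
The function $\delta\circ c$ is locally Lipschitz, so it suffices to show that its derivative is zero at each $t_0$ where it exists. If $c(t_0)\in L$, then $t_0$ is a minimum. Otherwise, a shortest geodesic from $L$ to $c(t_0)$ is horizontal by (F1), hence orthogonal to $c'(t_0)$. Moving its endpoint along $c$, the first variation formula gives $\delta(c(t))\leq\delta(c(t_0))+o(|t-t_0|)$, and again the derivative is zero.
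\end{proof}

For $v,w\in\nu L$, write $v\sim w$ if $\exp v$ and $\exp w$ lie in the same leaf.

\begin{proposition}[Invariant tube]
\label{P:tube}
Let $\epsilon$ be as in \textup{(F2)}, and let $U=\{\delta<\epsilon\}$. Then:
\begin{enumerate}[a)]
\item $\exp:\nu^\epsilon L\to U$ is a diffeomorphism, and $\delta(\exp v)=|v|$ on $\nu^\epsilon L$;
\item $g\cdot v\sim v$ for all $g\in G$ and $v\in\nu^\epsilon L$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) By Lemmas \ref{L:key} and \ref{L:distance}, the functions $|v|$ and $\delta(\exp v)$ on $\nu L$ are $G$-invariant. They agree on $V^\epsilon$ and $G$ is transitive on $L$, so they agree on $\nu^\epsilon L$. By (F3), $\exp$ is an injective local diffeomorphism on $\nu^\epsilon L$. By (F1), its image is $U$.

b) We may assume that $g=\varphi_t$ is as in Lemma \ref{L:key}. By a), the maps $\exp v\mapsto\exp(\varphi_t\cdot v)$ form a smooth flow on $U$. Its generator is a vertical field by Lemma \ref{L:key}, so its orbits stay in leaves.
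\end{proof}

\subsection{The local model}
\label{SS:model}

\begin{proof}[Proof of Theorem \ref{MT:slice}]
Take $\epsilon$ and $U$ as in Proposition \ref{P:tube}. For $q\in L$, let
\[
P_q=\{\text{linear isometries }a:V\to\nu_qL\ \text{ such that }av\sim v\text{ for all }v\in V^\epsilon\},
\]
and put $P=\bigcup_{q\in L}P_q$ and $K=P_p$. Thus $K$ is the group of orthogonal maps preserving every leaf of $\F^p$, and so it permutes the leaves of $\F^p_0$. It acts freely and transitively, by composition, on each nonempty $P_q$.

By Lemma \ref{L:key}a) and Proposition \ref{P:tube}b), the group $G$ acts on $P$ by $(g\cdot a)v=g\cdot(av)$. As $\id_V\in P_p$, no $P_q$ is empty. Given $a\in P_q$ and $g_y$ as in \eqref{E:chart}, the formula $\sigma(g_y(q))=g_y\cdot a$ defines a smooth orthonormal frame of $\nu L$ near $q$ with values in $P$. Any two such frames differ by a map to $K$, which is smooth by (F4). Hence they make $P$ a principal $K$-bundle, and $[a,v]\mapsto av$ is an isomorphism of Euclidean vector bundles $P\times_KV\to\nu L$. By Proposition \ref{P:tube}a),
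\[
\Phi:P\times_KV^\epsilon\to U,\qquad \Phi[a,v]=\exp(av),
\]
is a diffeomorphism.

Let $S$ be the leaf of $\F^p_0$ through $v\in V^\epsilon$, and let $N\subset U$ be the leaf of $\F$ through $\exp v$. By the definition of $P$, the map $\Phi$ sends the image of $P\times S$ into $N$. Conversely, any point of $N$ is the endpoint of a smooth path $\exp c(t)$ in $N$, where $c:[0,1]\to\nu^\epsilon L$ and $c(0)=v$. Lift the path of foot points of $c$ to a smooth path $a(t)$ in $P$ with $a(0)=\id_V$. Then $u(t)=a(t)^{-1}c(t)$ is a path in $V^\epsilon$ that starts at $v$ and satisfies $u(t)\sim c(t)\sim v$. So $u(1)\in S$, and $\exp c(1)=\Phi[a(1),u(1)]$. Thus $\Phi$ maps each leaf onto a leaf.

Finally, $\delta(\Phi[a,v])=|v|$. Hence $\Phi$ restricts to a foliated diffeomorphism for every smaller radius, with the same $K$ and $P$.
\end{proof}

The two remarks below are not needed for the proof.

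\begin{remark}
The path $a(t)$ stays in the component $P'$ of $P$ that contains $\id_V$. So the theorem also holds for the connected bundle $P'$ and the open subgroup $K\cap P'$ of $K$, both of which are second countable.
\end{remark}

\begin{remark}
\label{R:homothety}
Lemma \ref{L:key} also gives Molino's Homothetic Transformation Lemma around $L$, which is what allows $\F^p$ and $\F^p_0$ to be extended to $V$. For $x\in U$, let $\xi(x)$ be the initial velocity of the unique shortest geodesic $[0,1]\to M$ from $x$ to $L$. It is the only horizontal vector at $x$ with $|\xi|=\delta(x)$ and $\delta(\exp\xi)=0$. These conditions are $G$-invariant, so $\xi(g(x))=g\cdot\xi(x)$. For $\lambda>0$, the homothety $h_\lambda(\exp v)=\exp(\lambda v)$, defined for $v,\lambda v\in\nu^\epsilon L$, is given by $h_\lambda(x)=\exp((1-\lambda)\xi(x))$. Hence
\[
t\mapsto h_\lambda(\varphi_t(x))=\exp\bigl(\varphi_t\cdot(1-\lambda)\xi(x)\bigr)
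\]
is a vertical curve. So $h_\lambda$ and its inverse $h_{1/\lambda}$ carry vertical fields to vertical fields, and therefore leaves onto leaves.
\end{remark}

\end{document}
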